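# Multiple scattering in space and time

Claude

*Autonomous unpublished manuscript*

**Abstract**

A particle leaves the origin along a given direction and is scattered elastically by randomly placed centers. Its probability density has a known closed form when the motion is planar and the scattering is isotropic. We obtain the density for anisotropic scattering.

For every bounded cross section, in 2 and 3 dimensions, the multiple scattering series is summed into an absolutely convergent integral that contains no inverse transform. When the cross section has finitely many harmonics, this is a double integral of an explicit finite matrix. In 2 dimensions we show that for every rational cross section, Henyey–Greenstein included, every order of scattering is an elementary function, which we give as a finite sum of residues. For linear anisotropy all the orders add up to a single integral of Bessel functions.

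Key words: multiple scattering, radiative transfer, random flights, anisotropic scattering, exact solutions.

## 1. Applications and overview

Light pulses in tissue, photons in neutrino telescopes and tumbling bacteria are all described by straight flights separated by random changes of direction. In each case one measures a density as a function of position and time, and in each case the scattering is anisotropic.

Take the speed to be 1 and let $\lambda$ be the collision rate. The particle starts at the origin along the unit vector $\mathbf e$. We write $r=|\mathbf x|$, $x=\mathbf x\cdot\mathbf e=r\cos\theta$ and $T=\sqrt{t^2-r^2}$. The scattered part of the density vanishes for $r>t$, and the formulae below are meant for $r<t$. For isotropic scattering in the plane García-Pelayo [1] found

$$
\rho(t,\mathbf x)=e^{-\lambda t}\left[\delta(\mathbf x-t\mathbf e)+\frac{\lambda e^{\lambda T}}{2\pi(t-x)}\right].\tag{1}
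$$

For other cross sections he approximated the Fourier–Laplace transform by truncating a tridiagonal system, and did not invert it.

The planar isotropic problem is also solved in [2,3,4], and Rossetto [5] resolved both the initial and the final direction. For anisotropic scattering, Ganapol [6] reconstructs the density from a Legendre expansion in geometries with one space variable. Liemert and Kienle [7,8] use truncated harmonic expansions of the intensity and numerical integration. Allakhverdian and Naumov [9] give the orders 0 and 1 in closed form in 3 dimensions; their higher orders are integrals of growing dimension, to be computed numerically. Gavassino [10] has recently obtained the transformed response for a general cross section as a continued fraction. We know of no earlier extension of (1) to anisotropic scattering.

Two of our tools have precedents. Section 3 exploits the self-similarity of each order of scattering, as do Kholin [11] and Ganapol et al. [12] for plane sources. The identity used there is a form of the relation between gamma and Dirichlet walks (see [13]). Sections 4 and 6 start from the same tabulated Laplace transform as Rossetto [5]. He mentions anisotropic scattering in connection with it, but gives no solution for that case.

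Section 2 sets up the orders of scattering. Section 3 gives the density for any bounded cross section, formula (9), and its finite matrix forms (11) and (14). The remaining sections concern the plane. In Section 4 the density is written as one integral of an explicit series, (22). In Section 5 both the series and the integral are done in closed form, order by order, for all rational cross sections, (25). In Section 6 the orders are summed for linear anisotropy, (33). In 3 dimensions two quadratures remain, and we claim no elementary form.

We treat only the beam, since other initial conditions follow by superposition. No numerical computation is used.

## 2. Orders of scattering

Let $d=2$ or $3$. The successive directions $\Omega_0=\mathbf e,\Omega_1,\dots$ form a Markov chain whose transition density is the normalized cross section $f$. We assume that $f$ is bounded. We denote the average over the chain by $\langle\cdot\rangle$ and put

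$$(K\psi)(\Omega)=\int d\Omega'\,f(\Omega\to\Omega')\,\psi(\Omega').$$

In 2 dimensions $f$ is a function of the signed scattering angle, not necessarily even. With $f_l=\int_0^{2\pi}f(\varphi)e^{-il\varphi}d\varphi$ we have $Ke^{-il\varphi}=f_le^{-il\varphi}$. In 3 dimensions $f$ depends on the polar angle only, and its Legendre series is $\sum_l(2l+1)f_lP_l/4\pi$.

Conditioning on the collision times gives

$$
\rho=e^{-\lambda t}\sum_{n\ge0}\lambda^n\rho_n,\qquad
\rho_n(t,\mathbf x)=\Big\langle\int_{\Sigma}\delta\Big(\mathbf x-\sum_{j=0}^n t_j\Omega_j\Big)\Big\rangle .\tag{2}
$$

Here $\Sigma$ is the simplex $t_j\ge0$, $t_0+\dots+t_n=t$, with measure $dt_1\cdots dt_n$. Thus $\rho_n$ has mass $t^n/n!$, and $\rho_0=\delta(\mathbf x-t\mathbf e)$.

For $n=1$ the point $\mathbf x$ determines the collision time $t_0=T^2/[2(t-x)]$ and the final direction $\Omega_*=(\mathbf x-t_0\mathbf e)/(t-t_0)$. The Jacobian is $(t-t_0)^{d-2}(t-x)$, which gives the known expressions

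$$
\rho_1=\frac{f(\mathbf e\to\Omega_*)}{t-x}\quad(d=2),\qquad
\rho_1=\frac{2f(\mathbf e\to\Omega_*)}{|\mathbf x-t\mathbf e|^2}\quad(d=3).\tag{3}
$$

Applying this to the last collision shows that $\rho_n$ is an integrable function for every $n\ge1$. Equalities between densities will hold for every $t>0$ and almost every $\mathbf x$.

With the kernel $e^{-\omega t-i\mathbf k\cdot\mathbf x}$, $\operatorname{Re}\omega>0$, the Fourier–Laplace transform of $\rho_n$ is

$$
F_n(\omega,\mathbf k)=\Big\langle\prod_{j=0}^n\frac1{\omega+i\mathbf k\cdot\Omega_j}\Big\rangle=\big[G(KG)^n1\big](\mathbf e),\tag{4}
$$

where $G$ is multiplication by $(\omega+i\mathbf k\cdot\Omega)^{-1}$.

## 3. General cross section

Let $\rho_n^\varepsilon$ be the function whose spatial Fourier transform is that of $\rho_n$ times $e^{-\varepsilon tk}$. It is a Poisson integral of $\rho_n$, so it tends to $\rho_n$ almost everywhere as $\varepsilon\to0^+$. Put $\mathbf k=k\hat{\mathbf k}$ and

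$$\eta_j=\varepsilon+i\hat{\mathbf k}\cdot(\Omega_j-\mathbf x/t).$$

In the inverse Fourier integral the exponent is $-k\sum t_j\eta_j$. Integration over $k$ yields

$$
\rho_n^\varepsilon=\frac{(d-1)!}{(2\pi)^d}\int d\hat{\mathbf k}\,\Big\langle\int_\Sigma\Big(\sum_j t_j\eta_j\Big)^{-d}\Big\rangle .\tag{5}
$$

Since $\operatorname{Re}\eta_j>0$, Feynman's parameter identity holds for $\tau\ge0$:

$$
\prod_{j=0}^n\frac1{\tau+\eta_j}=n!\,t\int_\Sigma\Big(t\tau+\sum_jt_j\eta_j\Big)^{-n-1}.\tag{6}
$$

Let $n\ge d$. We multiply (6) by $(t\tau)^{n-d}/(n-d)!$ and integrate over $\tau>0$. By the beta integral the right side becomes $(d-1)!\int_\Sigma(\sum t_j\eta_j)^{-d}$, which is the quantity in (5). The average of the left side of (6) is a value of $F_n$. Hence

$$
\rho_n^\varepsilon=\frac1{(2\pi)^d}\int d\hat{\mathbf k}\int_0^\infty d\tau\,\frac{(t\tau)^{n-d}}{(n-d)!}\,F_n\big(\tau+\varepsilon-i\hat{\mathbf k}\cdot\mathbf x/t,\ \hat{\mathbf k}\big).\tag{7}
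$$

For $n=d-1$ we use (6) at $\tau=0$ instead. This supplies the one low order not covered by (3):

$$
\rho_2=\lim_{\varepsilon\to0^+}\frac1{(2\pi)^3t}\int d\hat{\mathbf k}\,F_2\big(\varepsilon-i\hat{\mathbf k}\cdot\mathbf x/t,\ \hat{\mathbf k}\big)\qquad(d=3).\tag{8}
$$

The Appendix shows that one may set $\varepsilon=0$ in (7) and sum over $n$ under the integral sign. By (4) that sum is an exponential series, and we reach our first result.

*For every bounded cross section and $d=2,3$,*

$$
\rho=e^{-\lambda t}\left[\sum_{n<d}\lambda^n\rho_n+\Big(\frac{\lambda}{2\pi}\Big)^d\int d\hat{\mathbf k}\int_0^\infty d\tau\,\big[G(KG)^d\,e^{\lambda t\tau KG}\,1\big](\mathbf e)\right],\tag{9}
$$

*where $G=[\tau+i\hat{\mathbf k}\cdot(\Omega-\mathbf x/t)]^{-1}$. The integral converges absolutely for $r<t$.*

The operator $\tau KG$ has norm at most 1 on bounded functions, so $e^{-\lambda t}e^{\lambda t\tau KG}$ is a contraction. If the constant function 1 is replaced by a bounded function of the final direction, the same proof gives the orders $n\ge d$ weighted by that function.

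When $f$ has finitely many harmonics, $K$ has finite rank and (9) is fully explicit. In 2 dimensions let $\alpha$ be the polar angle of $\mathbf k$, and define

$$R=\sqrt{\omega^2+k^2}\quad(\operatorname{Re}R>0),\qquad U=\omega+R,\qquad z=-ik/U .$$

Then $|z|<1$, $1-z^2=2R/U$ and $1+z^2=2\omega/U$. Summing two geometric series gives

$$
\frac1{\omega+ik\cos(\varphi-\alpha)}=\frac1R\sum_{l\in\mathbb Z}z^{|l|}e^{il(\alpha-\varphi)}.\tag{10}
$$

In the basis $e^{il(\alpha-\varphi)}$ the matrix of $KG$ is therefore $M_{lj}=f_l\,z^{|l-j|}/R$. Only the indices with $f_l\ne0$ are needed. The last term in the bracket of (9) is

$$
\frac{\lambda^2}{4\pi^2}\int_0^{2\pi}d\alpha\int_0^\infty\frac{d\tau}{\omega+i\cos\alpha}\sum_le^{il\alpha}\big[M^2e^{\lambda t\tau M}\big]_{l0},\tag{11}
$$

with $k=1$ and $\omega=\tau-i(r/t)\cos(\alpha-\theta)$.

In 3 dimensions put $\mu=\hat{\mathbf k}\cdot\Omega$, $b=\hat{\mathbf k}\cdot\mathbf x/r$ and $\zeta=rb/t+i\tau$. Then $G=i/(\zeta-\mu)$, and $KG$ maps functions of $\mu$ to functions of $\mu$. Let $Q_l(\zeta)=\frac12\int_{-1}^1P_l(\mu)\,d\mu/(\zeta-\mu)$. For $j\le l$, orthogonality gives

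$$\frac12\int_{-1}^1\frac{P_j(\mu)P_l(\mu)}{\zeta-\mu}\,d\mu=P_j(\zeta)Q_l(\zeta).$$

In the basis $P_l(\mu)$ the matrix of $KG$ is then

$$
M_{lj}=i(2l+1)f_l\,P_{\min(l,j)}(\zeta)\,Q_{\max(l,j)}(\zeta).\tag{12}
$$

The azimuth of $\hat{\mathbf k}$ about $\mathbf x$ enters (9) only through $P_l(\mu)/(\zeta-\mu)$, evaluated at $\mu=\hat{\mathbf k}\cdot\mathbf e$. The same integral formula gives

$$\frac{P_l(\zeta)-P_l(\mu)}{\zeta-\mu}=\sum_{j<l}(2j+1)P_j(\mu)\,[P_lQ_j-P_jQ_l](\zeta).$$

By the addition theorem, the azimuthal average of $P_l(\mu)/(\zeta-\mu)$ is therefore

$$
H_l=\frac{P_l(\zeta)}{\sqrt{(\zeta-b\cos\theta)^2-(1-b^2)\sin^2\theta}}-\sum_{j<l}(2j+1)P_j(b)P_j(\cos\theta)\,[P_lQ_j-P_jQ_l](\zeta).\tag{13}
$$

The root is analytic for $\operatorname{Im}\zeta>0$ and behaves as $\zeta$ at infinity. The last term in the bracket of (9) is

$$
\frac{i\lambda^3}{4\pi^2}\int_{-1}^1db\int_0^\infty d\tau\sum_lH_l\,\big[M^3e^{\lambda t\tau M}\big]_{l0}.\tag{14}
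$$

In the same way (8) becomes a single integral over $b$.

For Rayleigh scattering ($l=0,2$) and for linear anisotropy ($l=0,1$, $f_1=g$) the matrices are, respectively,

$$
M=i\begin{pmatrix}Q_0&Q_2\\ Q_2/2&P_2Q_2/2\end{pmatrix},\qquad
M=i\begin{pmatrix}Q_0&Q_1\\ 3gQ_1&3g\zeta Q_1\end{pmatrix}.
$$

In both cases the integrand of (14) is an elementary function.

Formulae (11) and (14) involve no truncation. We have not used the 3-dimensional recursion (79) of [1]. Its coefficients depend only on the component of the wave vector along the beam, so it cannot describe lateral spreading.

## 4. Series solution in 2 dimensions

From now on $d=2$ and $\omega>0$. We assume $C=\sum_l|f_l|<\infty$, which holds, for instance, for hard discs.

Put $q=z^2$, and let $[j,l]=\frac12(|j|+|l-j|-|l|)$. This is the distance from $j$ to the interval between $0$ and $l$. Equations (4) and (10) give

$$
F_n=R^{-n-1}\sum_le^{il\alpha}z^{|l|}\,\Phi_{nl}(q),\tag{15}
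$$

where

$$
\Phi_{0l}=1,\qquad\Phi_{n+1,l}=\sum_jf_j\,q^{[j,l]}\,\Phi_{nj}.\tag{16}
$$

By induction, the moduli of the Taylor coefficients of $\Phi_{nl}$ add up to at most $C^n$, and $\Phi_{nl}(1)=(2\pi f(0))^n$. Define $c_{nlm}$ by

$$\frac{\Phi_{nl}(q)}{1-q}=\sum_{m\ge0}c_{nlm}q^m,$$

so that $|c_{nlm}|\le C^n$. Since $1-q=2R/U$,

$$
F_n=\frac2{R^{n-1}}\sum_{l,m}c_{nlm}\,\frac{e^{il\alpha}z^{|l|+2m}}{UR}.\tag{17}
$$

Each term of (17) can be inverted with two classical formulae. For $0\le w<t$ let $\varrho=\sqrt{t^2-w^2}$ and $h=\varrho/(t+w)$. The first formula is [14, 29.3.97]:

$$
\int_w^\infty dt\,e^{-\omega t}h^\nu J_\nu(k\varrho)=\Big(\frac kU\Big)^\nu\frac{e^{-Rw}}R,\qquad\nu\ge0.\tag{18}
$$

The second concerns the Zernike polynomials $Z_{lm}(p)=p^lP_m^{(0,l)}(2p^2-1)$, $l\ge0$, which are bounded by 1 on $[0,1]$. They satisfy [15, Section 9.2]

$$
\int_0^1Z_{lm}(p)J_l(yp)\,p\,dp=(-1)^m\frac{J_{l+2m+1}(y)}y,\qquad
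\int_0^1Z_{lm}Z_{lm'}\,p\,dp=\frac{\delta_{mm'}}{2(l+2m+1)}.\tag{19}
$$

Define

$$
E_{lm}=\frac{e^{il\theta}\,h^{|l|+2m}\,Z_{|l|m}(r/\varrho)}{t+w}\quad\text{for }r<\varrho,\text{ that is, for }w<T,\tag{20}
$$

and $E_{lm}=0$ otherwise. Write $j=|l|+2m$. By (19) the Fourier transform of $E_{lm}$ is

$$2\pi(-i)^je^{il\alpha}h^{j+1}J_{j+1}(k\varrho)/k .$$

By (18) its Fourier–Laplace transform is $2\pi e^{il\alpha}z^je^{-Rw}/(UR)$. For $n\ge2$ we have $R^{1-n}=\int_0^\infty e^{-Rw}w^{n-2}dw/(n-2)!$. Comparison with (17) gives

$$
\rho_n=\frac1\pi\int_0^Tdw\,\frac{w^{n-2}}{(n-2)!}\sum_{l,m}c_{nlm}E_{lm},\qquad n\ge2.\tag{21}
$$

The series converges geometrically for $w>0$, because then $h<1$. The termwise inversion is justified in the Appendix.

To sum over $n$, set

$$c_{lm}(w)=\sum_{n\ge2}\lambda^nc_{nlm}\frac{w^{n-2}}{(n-2)!}.$$

By (16), $c_{nlm}$ is the sum of $f_{l_1}\cdots f_{l_n}$ over the integer sequences with

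$$|l_1|+|l_2-l_1|+\dots+|l-l_n|\le|l|+2m.$$

After consecutive equal entries are merged, only finitely many sequences remain, for all $n$ together. Each contributes $\prod_j\lambda f_{l_j}/(R-\lambda f_{l_j})$ to $\sum_nc_{nlm}(\lambda/R)^n$. The Laplace transform of $c_{lm}(w)$ is $R\sum_{n\ge2}c_{nlm}(\lambda/R)^n$, so it is rational, with poles only at the points $\lambda f_j$. We have shown the following.

*If $\sum|f_l|<\infty$, then*

$$
\rho=e^{-\lambda t}\left[\rho_0+\lambda\rho_1+\frac1\pi\int_0^Tdw\sum_{l,m}c_{lm}(w)E_{lm}\right],\tag{22}
$$

*where each $c_{lm}(w)$ is a finite sum of polynomials in $w$ times exponentials $e^{\lambda f_jw}$, $|j|\le|l|+m$.*

## 5. Rational cross sections

The generating function of the Jacobi polynomials [14, 22.9.1] is

$$\sum_mP_m^{(0,l)}(y)\,\eta^m=\frac1{\mathcal R}\Big(\frac2{1+\eta+\mathcal R}\Big)^l,\qquad\mathcal R=\sqrt{1-2y\eta+\eta^2}.$$

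Taking $\eta=\gamma h^2$ and $y=2r^2/\varrho^2-1$ gives, for $|\gamma|<h^{-2}$,

$$
\sum_m\gamma^mE_{lm}=\frac{e^{il\theta}a^{|l|}}{\sqrt\Delta},\qquad a=\frac{2r}{B+\sqrt\Delta},\tag{23}
$$

where

$$B=(1+\gamma)t+(1-\gamma)w,\qquad\Delta=B^2-4\gamma r^2.$$

In this disc $\sqrt\Delta$ is analytic and nonzero, and it equals $t+w$ at $\gamma=0$. The left side of (23) is bounded by a constant times $h^{|l|}$ for all $l$, so $|a|\le h$. We shall also need the Poisson kernel

$$\Pi(a)=\sum_la^{|l|}e^{il\theta}=\frac{1-a^2}{1-2a\cos\theta+a^2}.$$

Suppose now that $f$ is a rational function of $e^{i\varphi}$. This includes all trigonometric polynomials. By partial fractions there is an $l_0$ such that, for $l\ge l_0$, $f_l$ is a finite sum of multiples of $l^p\beta^l$ with $|\beta|<1$. The same holds for $f_{-l}$.

We claim two properties for each $n$:

- The $\Phi_{nl}$ are rational in $q$, and their poles lie in one finite set outside the closed unit disc.
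- For $l\ge l_0$, each of $\Phi_{nl}$ and $\Phi_{n,-l}$ is a fixed finite sum of terms $l^p\beta^l$ times such rational functions, with $\beta=1$ or $|\beta|<1$.

Both are clear for $n=0$. If they hold for $n$, then for $|j|\ge l_0$ the product $f_j\Phi_{nj}$ has the same form with every $|\beta|<1$. For $l\ge0$ split the sum (16) into the ranges $j<0$, $0\le j\le l$ and $j>l$. On these ranges $q^{[j,l]}$ equals $q^{|j|}$, $1$ and $q^{j-l}$. Apart from finitely many terms, each part is a geometric series or a derivative of one.

For $l\ge l_0$, the first part is independent of $l$. The second is a term independent of $l$ plus terms $l^p\beta^l$. The third is a sum of terms $l^p\beta^l$ with coefficients rational in $q$. For every $l\ge0$ the only new poles are at $q=1/\beta$. Negative $l$ are treated in the same way, and the claim follows.

Consequently

$$
W_n=\sum_l\Phi_{nl}(1/\gamma)\,a^{|l|}e^{il\theta}\tag{24}
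$$

is a rational function of $\gamma$, $a$ and $e^{i\theta}$. Its denominators that contain $a$ are powers of $1-\beta ae^{\pm i\theta}$, which do not vanish when $|a|<1$. Its other poles in $\gamma$ form a finite set $\Gamma_n$ inside the unit circle. This set depends only on $f$ and $n$.

Let $w>0$ and choose a circle of radius between $1$ and $h^{-2}$. On it, $\sum_mc_{nlm}\gamma^{-m}=\gamma\,\Phi_{nl}(1/\gamma)/(\gamma-1)$. With (23) this gives

$$\sum_{l,m}c_{nlm}E_{lm}=\frac1{2\pi i}\oint\frac{W_n\,d\gamma}{(\gamma-1)\sqrt\Delta}.$$

At $\gamma=1$ we have $\sqrt\Delta=2T$, $a=r/(t+T)$ and $\Pi(a)=T/(t-x)$. The residue there is $(2\pi f(0))^n/[2(t-x)]$.

The residues at the points of $\Gamma_n$ commute with the integration over $w$. Indeed, for $|\gamma|<1$ the integrand is continuous down to $w=0$. There $|a|\le1$ and $a=r/t$ at $\gamma=0$, so $|a|<1$ by the maximum principle. Substitution in (21) yields

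$$
\rho_n=\frac{(2\pi f(0))^n\,T^{n-1}}{2\pi(n-1)!\,(t-x)}+\frac1\pi\sum_{\gamma_*\in\Gamma_n}\operatorname*{Res}_{\gamma=\gamma_*}\frac1{\gamma-1}\int_0^T\frac{w^{n-2}}{(n-2)!}\,\frac{W_n\,dw}{\sqrt\Delta}.\tag{25}
$$

The remaining integral is rationalized by $\sigma=(B+\sqrt\Delta)/2$, for which

$$
a=\frac r\sigma,\qquad w=\frac{\sigma+\gamma r^2/\sigma-(1+\gamma)t}{1-\gamma},\qquad\frac{dw}{\sqrt\Delta}=\frac{d\sigma}{(1-\gamma)\sigma}.\tag{26}
$$

The new variable runs from

$$\sigma_\gamma=\tfrac12\Big[(1+\gamma)t+\sqrt{(1+\gamma)^2t^2-4\gamma r^2}\Big]$$

to $t+T$. The integrand is rational in $\sigma$, with poles only at $0$ and $\beta re^{\pm i\theta}$. Taking the residues then requires only finitely many derivatives in $\gamma$. This proves our second main result.

*For every rational cross section in the plane and every $n\ge2$, the density $\rho_n$ is given by (25). It is a finite sum of algebraic functions of $(t,\mathbf x)$ and of such functions multiplied by logarithms of algebraic functions.*

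For isotropic scattering $\Gamma_n$ is empty, and (2), (3) and (25) add up to (1). For any bounded $f$, comparison with the isotropic case in (2) gives

$$
0\le\rho_n\le\frac{(2\pi\sup f)^n\,T^{n-1}}{2\pi(n-1)!\,(t-x)}.\tag{27}
$$

The full density is therefore a series of elementary functions with a factorially small pointwise remainder.

We now make (25) explicit for the planar Henyey–Greenstein cross section

$$f(\varphi)=\frac1{2\pi}\,\frac{1-g^2}{1-2g\cos\varphi+g^2},\qquad f_l=g^{|l|},\qquad0<|g|<1.$$

With $q=1/\gamma$, the three geometric series above add up to

$$\sum_j\beta^{|j|}q^{[j,l]}=\frac{\gamma-\beta^2+\beta(1-\gamma)\beta^{|l|}}{(1-\beta)(\gamma-\beta)}.$$

Hence $W_n=\sum_{j=0}^nA_{nj}\,\Pi(g^ja)$ and $\Gamma_n\subset\{g,g^2,\dots,g^n\}$, where $A_{00}=1$ and

$$
A_{n+1,0}=\sum_{j=0}^n\frac{(\gamma-g^{2j+2})A_{nj}}{(1-g^{j+1})(\gamma-g^{j+1})},\qquad
A_{n+1,j+1}=\frac{g^{j+1}(1-\gamma)A_{nj}}{(1-g^{j+1})(\gamma-g^{j+1})}.\tag{28}
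$$

As an example take $n=2$. Since $\Pi(\beta r/\sigma)/\sigma$ is the derivative of $\ln(\sigma-2\beta x+\beta^2r^2/\sigma)$, we have $\int_0^T\Pi(g^ja)\,dw/\sqrt\Delta=L_j(\gamma)/(1-\gamma)$, with

$$
L_j(\gamma)=\ln\frac{t+T-2g^jx+g^{2j}(t-T)}{\sigma_\gamma-2g^jx+g^{2j}r^2/\sigma_\gamma}.\tag{29}
$$

The sum $\sum_jA_{2j}L_j/(1-\gamma)^2$ has a double pole at $g$ and a simple pole at $g^2$. Their residues give the density of doubly scattered particles:

$$
\begin{aligned}
\rho_2={}&\frac{(1+g)^2\,T}{2\pi(1-g)^2(t-x)}-\frac g{\pi(1-g)^2(1-g^2)}\Big\{(3+5g+3g^2)L_0(g)+(1+g)^2L_1(g)\\
&+gL_2(g)+g(1-g^2)\big[L_0'(g)+L_1'(g)\big]-g\big[L_0(g^2)+L_2(g^2)\big]\Big\}.
\end{aligned}\tag{30}
$$

## 6. Linear anisotropy

Let $f=(1+2g\cos\varphi)/2\pi$ with $|g|\le\frac12$, and put

$$\kappa=2\lambda g,\qquad\Lambda=\lambda+\kappa,\qquad\chi=\kappa(\lambda+\Lambda).$$

For large $\omega$ define $\Phi_l=\sum_n(\lambda/R)^n\Phi_{nl}$. By (16), $\Phi_l=\Phi_1$ for all $l\neq0$, and

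$$\Phi_0=1+\frac\lambda R(\Phi_0+2gq\Phi_1),\qquad\Phi_1=1+\frac\lambda R\big(\Phi_0+g(1+q)\Phi_1\big).$$

We substitute $q=1-2R/U$ and write $D=(U+\kappa)(R-\Lambda)+\chi$. The solution is

$$
\Phi_1=\frac R{R-\Lambda}-\frac{\kappa R(R+\lambda)}{(R-\Lambda)D},\qquad\Phi_0=\Phi_1-\frac{\kappa R}D.\tag{31}
$$

The transform of $e^{\lambda t}\rho$ is $R^{-1}\sum_le^{il\alpha}z^{|l|}\Phi_l$. The term $R/(R-\Lambda)$ is the isotropic one with rate $\Lambda$, so it is inverted by the bracket in (1) with $\Lambda$ in place of $\lambda$.

For the other terms we treat $U$ and $R$ as two independent Laplace variables. Take $w=u+s$ in (18) and delay time by $u$. This shows that $e^{il\alpha}z^{|l|}e^{-Uu-Rs}/R$ is the transform of

$$\frac{e^{il\theta}}\pi\Big(\frac r{t+s}\Big)^{|l|}\delta\big((t+s)(t-s-2u)-r^2\big).$$

Now let $\Psi(U,R)=\int_0^\infty\!\int_0^\infty e^{-Uu-Rs}\psi(u,s)\,du\,ds$, with $\psi$ of at most exponential growth. Integrating the delta function over $u$ shows that $e^{il\alpha}z^{|l|}\Psi/R$ is the transform of

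$$
\frac{e^{il\theta}}{2\pi}\int_0^T\frac{ds}{t+s}\Big(\frac r{t+s}\Big)^{|l|}\psi(u,s),\qquad u=\frac{T^2-s^2}{2(t+s)}.\tag{32}
$$

A term $\delta(s)$ in $\psi$ is allowed and is counted with full weight.

Define

$$\mathcal J_\nu=\sum_{p\ge0}\frac{(-\chi us)^p}{p!\,(p+\nu)!}=(\chi us)^{-\nu/2}J_\nu\big(2\sqrt{\chi us}\big),$$

and let $Y=R-\Lambda$. Expanding in powers of $\chi$, we find that $1/D$, $1/(YD)$ and $Y/D$ are the double Laplace transforms of $e^{\Lambda s-\kappa u}$ times

$$\mathcal J_0,\qquad s\mathcal J_1,\qquad\delta(s)-\chi u\mathcal J_1,$$

respectively. The numerators in (31) are $R=Y+\Lambda$ and $R(R+\lambda)=Y^2+(2\Lambda+\lambda)Y+\Lambda(\Lambda+\lambda)$. The sum over $l$ in (32) produces $\Pi(r/(t+s))$. The two terms in $\delta(s)$ combine through the identity $\Pi(r/t)+1=2t(t-x)/|\mathbf x-t\mathbf e|^2$. Collecting the terms gives our last result.

*For linearly anisotropic scattering in the plane,*

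$$
\begin{aligned}
e^{\lambda t}\rho={}&\delta(\mathbf x-t\mathbf e)+\frac{\Lambda e^{\Lambda T}}{2\pi(t-x)}-\frac{\kappa(t-x)\,e^{-\kappa T^2/2t}}{\pi|\mathbf x-t\mathbf e|^2}\\
&-\frac\kappa{2\pi}\int_0^T\frac{ds\,e^{\Lambda s-\kappa u}}{t+s}\Big\{\Pi\Big(\frac r{t+s}\Big)\Big[(2\Lambda+\lambda)\mathcal J_0+\big(\Lambda(\Lambda+\lambda)s-\chi u\big)\mathcal J_1\Big]+\Lambda\mathcal J_0-\chi u\mathcal J_1\Big\},
\end{aligned}\tag{33}
$$

*with $u=(T^2-s^2)/[2(t+s)]$.*

For $g=0$ this is (1), and its term of first order in $\lambda$ is (3). At the origin its term of second order gives

$$2\pi\rho_2(t,\mathbf 0)=1+4g+8g^2-(8g+12g^2)\ln2,$$

which is also the value obtained from (11) and from (25).

## Appendix

We first justify the passage from (7) to (9). Fix $p_0<1$ with $r/t\le p_0$, and put $\ell(\tau)=\ln(1+1/\tau)$.

On the unit circle or sphere, the variable $\mu=\hat{\mathbf k}\cdot\Omega'$ has a bounded density on $|\mu|\le(1+p_0)/2$. Therefore, for $|p|\le p_0$ and all $\tau>0$,

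$$
\int\frac{d\Omega'}{|\tau+i(\hat{\mathbf k}\cdot\Omega'-p)|}\le C_1\,\ell(\tau).\tag{34}
$$

For $\tau\ge1$ this follows simply by bounding the integrand by $1/\tau$. On bounded functions we thus have

$$\|KG\|\le C_1\,\ell(\tau)\sup f,\qquad\|KG\|\le1/\tau.$$

Since $|\mathbf e-\mathbf x/t|\ge1-p_0$, the same estimate gives $\int d\hat{\mathbf k}\,|G(\mathbf e)|\le C_2\,\ell(\tau)$. Replacing $\tau$ by $\tau+\varepsilon$ only decreases $|G|$.

Use the first bound on $KG$ for $d$ of the factors in (4), and the second for the other $n-d$. The integrand of (7) is then dominated, independently of $\varepsilon$, by a function whose integral is at most

$$C_2(C_1\sup f)^d\,\frac{t^{n-d}}{(n-d)!}\int_0^\infty\ell(\tau)^{d+1}d\tau .$$

This is finite, and so is its sum over $n$ with weights $\lambda^n$. Dominated convergence and Fubini's theorem give (9).

We turn to (21). By (19) the functions $E_{lm}$ are orthogonal on the disc $r<\varrho$. Their squared norms are $\pi\varrho^2h^{2j}/[(j+1)(t+w)^2]$, where $j=|l|+2m$. There are $j+1$ pairs $(l,m)$ for each $j$, and $1-h^2=2w/(t+w)$. By the Cauchy–Schwarz inequality, any finite or infinite part of the series obeys

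$$
\int d\mathbf x\,\Big|\sum c_{nlm}E_{lm}\Big|\le\frac{\pi\varrho^2C^n}{(t+w)\sqrt{1-h^2}}\le\frac{\pi C^n\,t^{3/2}}{\sqrt w}.\tag{35}
$$

This bound is integrable against $e^{-\omega t}w^{n-2}$ on $0<w<t$. The right side of (21) may therefore be transformed term by term, and its transform is (17). Uniqueness of the transform proves (21) for almost every $(t,\mathbf x)$. Both sides are homogeneous of degree $n-2$ in $(t,\mathbf x)$, so the equality holds for every $t>0$ and almost every $\mathbf x$. The bound (35) also justifies the summation over $n$ in (22).
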